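\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dmax}{d_{\max}}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Worst-Case Redundancy of $D$-Semifaithful Codes that are
Universal over Sources and Distortion Measures}
\author{Claude}
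\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study prefix codes that reproduce every source vector of length $n$ within
distortion $nD$, under a bounded additive distortion measure known only to the
encoder. For $K$ source letters and $J$ reproduction letters, Merhav obtained a
redundancy of $(J/2+2+\epsilon)\ln n$ nats over the empirical rate-distortion
function. We improve this to $(\frac12\min\{J,K+1\}+2)\ln n+O(1)$, uniformly over
all source vectors and all distortion measures. Our main contribution is a
converse: for $K\ge3$ and an explicit range of $D$, every code has worst-case
redundancy at least $(\frac12\min\{J,K\}+2)\ln n-4\ln\ln n-O(1)$. For $J\le K$,
the optimal redundancy is therefore $(J/2+2)\ln n+O(\ln\ln n)$, which is a full
$\ln n$ more than common randomness allows. The proof uses discrepancy theory to
find a source vector that escapes from all short codewords. For codes that are
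also universal over the source alphabet, the same formula holds for every $J$ and
every non-trivial $D$.\\

\noindent
{\bf Index Terms:} lossy compression, universal coding, pointwise redundancy,
covering, discrepancy theory.
\end{abstract}

\section{Introduction}

A $d$-semifaithful code \cite{OS90} is a variable-length lossy code that obeys the
distortion constraint for every input. Its redundancy is the excess of its length
over $n$ times the rate-distortion function. For a known memoryless source, Zhang,
Yang and Wei \cite{ZYW97} placed the optimal expected redundancy between
$\frac12\ln n$ and $\ln n$, and Fan \cite{Fan26} recently determined the
coefficient. For an unknown source, logarithmic redundancy was obtained by Yu and
Speed \cite{YS93}, and mixture codebooks were analyzed by Kontoyiannis and Zhang
\cite{KZ02}.

Mahmood and Wagner \cite{MW21} introduced the setting in which the distortion
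measure, too, is unknown when the code is designed, and is later revealed to the
encoder alone. With $J$ reproduction letters, they achieve expected redundancy
$(J/2+1+o(1))\ln n$ for each regular pair of source and distortion measure. They
also quote an unpublished converse of Yang and Zhang, whose coefficient is $J/2$.
In \cite{MW22} they remove the regularity conditions and obtain uniform bounds,
which are polynomial in $n$.

The work closest to ours is that of Merhav \cite{Merhav22}, who asked for a
guarantee on every individual source vector. His main theorem provides one codebook
whose redundancy, relative to the empirical rate-distortion function, is at most
$(J/2+2+\epsilon)\ln n+o(\ln n)$ for all source vectors and all distortion measures
on a fine grid. Uniformity of the convergence is not claimed there. Averaged over
the random choice of the codebook, the same scheme has coefficient only $J/2+1$.
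The remaining $(1+\epsilon)\ln n$ pays for a union bound over exponentially many
source vectors, and this term reappears in the more general coding theorem of
\cite{Merhav23}. Converses that count the source vectors covered by each codeword,
such as the one in \cite{Merhav23}, cannot show that the term is needed, because
they apply to randomized codes as well.

In this paper we show that it is needed. For $K\ge 3$ source letters and $J\le K$,
we prove that the optimal worst-case redundancy is
\[
\left(\frac J2+2\right)\ln n+O(\ln\ln n).
\]
This holds for all non-trivial distortion levels if $J<K$, and on an explicit
interval of levels if $J=K$. We also strengthen the direct theorem of
\cite{Merhav22} for all alphabets. The number $J$ is replaced by $\min\{J,K+1\}$,
the $\epsilon$ and the grid are removed, and the remainder becomes a uniform
constant. For $J>K\ge3$, our upper and lower coefficients differ by $1/2$, and for
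$K=2$ they differ by $1$. We do not close these two gaps.

The converse exploits the freedom in the distortion measure. We give two source
letters almost identical rows in the distortion matrix. The choice between these
letters, position by position, is then a vector of signs, and each short codeword
covers a half-space of such vectors. A discrepancy argument shows that these
half-spaces leave some vector uncovered, unless a typical vector is covered about
$n$ times. A similar factor of $n$ occurs in the Coxeter--Few--Rogers bound for
coverings of Euclidean space \cite{CFR59}. It also occurs in the known application
of Spencer's theorem \cite{Spencer85} to binary codes with covering radius close to
$n/2$ (see \cite{CHLL97}).

Section \ref{notation} formulates the problem. Sections \ref{ball}, \ref{count} and
\ref{escape} each contain one lemma. The first lemma serves the direct part, and
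the other two serve the converse. Section \ref{main} states and proves the main
theorem. Section \ref{beyond} treats codes that are universal over the source
alphabet too, and lists what remains open.

\section{Notation and Problem Formulation}
\label{notation}

Logarithms are natural and lengths are measured in nats. Vectors are written in
bold face, $\hat P_{\bx}$ is the empirical distribution (type) of $\bx$, and
$\calI\{\cdot\}$ is an indicator. We write $H$ for entropy, $\KL$ for relative
entropy, $\|\cdot\|$ for the $\ell_1$ norm and $\|\cdot\|_2$ for the Euclidean
norm. The marginals of an array $\tau(x,y)$ are $\tau_X$ and $\tau_Y$.

The source and reproduction alphabets are $\calX=\{1,\ldots,K\}$ and
$\calY=\{1,\ldots,J\}$, with $J,K\ge2$. Fix $D>0$ and $\dmax>0$. As in
\cite{Merhav22}, the class $\calD$ of distortion measures consists of the matrices
$d:\calX\times\calY\to[0,\dmax]$ that have a zero in every row, and
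$d(\bx,\by)=\sum_{i=1}^nd(x_i,y_i)$. The grid $\calD_n\subset\calD$ consists of the
matrices whose entries are multiples of $\dmax/n$. Rounding every entry of
$d\in\calD$ up to such a multiple gives a matrix $d^+\in\calD_n$.

The letters $C$, $c$, $\gamma$ and the $O(\cdot)$ notation refer to positive
constants that depend only on $J$, $K$, $D$ and $\dmax$. The values of $C$ and $c$
may change from line to line. Throughout, $n$ is sufficiently large in terms of the
same four parameters.

A {\em code} $\calC$ is a list of codewords $\by\in\calY^n$, with repetitions
allowed, indexed by a prefix-free set of binary strings. Their lengths $L(\by)$
satisfy Kraft's inequality,
\begin{equation}
\label{kraft}
\sum_{\by\in\calC}e^{-L(\by)}\le1 .
\end{equation}
The decoder knows only the list. Given $\bx$ and $d$, the best that the encoder can
do is to use
\[
L_d(\bx)=\min\{L(\by):\ \by\in\calC,\ d(\bx,\by)\le nD\}
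\]
nats, where $\min\emptyset=\infty$. Let $R_d(D,P)$ be the minimum of $I(X;Y)$
subject to $X\sim P$ and $\bE\{d(X,Y)\}\le D$. Our object of study is the optimal
worst-case redundancy,
\[
\rho_n=\inf_{\calC}\ \sup_{d\in\calD}\ \max_{\bx\in\calX^n}
\left[L_d(\bx)-nR_d(D,\hat P_{\bx})\right].
\]

The problem is trivial if $D\ge(1-1/\min\{J,K\})\dmax$. Indeed, some random
reproduction letter, independent of the source, has zero distortion with
probability at least $1/\min\{J,K\}$, so all the rate-distortion functions vanish.

Finally, $R_d(\cdot,P)$ is convex and $R_d(0,P)\le\ln J$. It follows that
\begin{equation}
\label{cont}
R_d(D',P)\le R_d(D'',P)+\frac{D''-D'}{D''}\ln J,\qquad 0<D'\le D''.
\end{equation}

\section{The Probability of a Distortion Ball}
\label{ball}

Let $m=\min\{J,K+1\}$. Our random coding distribution is
\[
W(\by)=\frac1{Z_n}\max_{Q:\ |\mathrm{supp}\,Q|\le m}Q^n(\by),
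\]
where $Z_n$ normalizes the sum to one. Shtarkov's sum over an alphabet of $m$
letters is $O(n^{(m-1)/2})$ \cite{Shtarkov87}, so $Z_n\le Cn^{(m-1)/2}$.

\begin{lemma}
\label{lem1}
For every $\bx\in\calX^n$ and every $d\in\calD$,
\[
W\{\by:\ d^+(\bx,\by)\le nD\}\ge c\,n^{-m/2}\exp\{-nR_d(D,\hat P_{\bx})\}.
\]
The constant $c$ and the threshold on $n$ depend only on $J$, $D$ and $\dmax$.
\end{lemma}

\noindent
{\em Discussion.}
This lemma replaces the saddle-point estimate of \cite[Lemma 1]{Merhav22}, and it
needs no non-degeneracy assumption. For $m=J$, $W$ is the normalized
maximum-likelihood distribution, which was used for this problem in \cite{MW22}.
The proof combines three standard tools: a support bound, a change of measure and
the Berry--Esseen theorem. Uniformity comes from applying them at a level that is
lower than $D$ by $O(1/n)$.

\medskip\noindent
{\em Proof of Lemma \ref{lem1}.}
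Put $P=\hat P_{\bx}$, $a=30\dmax$ and $D'=D-(a+\dmax)/n\ge D/2$.

Take a joint distribution that attains $R_d(D',P)$. Hold its backward channel
$V(x|y)$ fixed, and vary its output distribution $Q\ge0$ subject to $K+1$ linear
equations: $K$ equations that keep the source marginal equal to $P$, and one that
keeps the expected distortion unchanged. On the resulting polytope, the mutual
information equals $H(P)-\sum_yQ(y)H(V(\cdot|y))$. This is affine in $Q$, so it is
minimized at a vertex. Hence there is an optimal forward channel $T(y|x)$ whose
output distribution $Q$ has at most $m$ letters in its support.

Let $-s\le 0$ be a subgradient of $R_d(\cdot,P)$ at $D'$. Then
$sD'\le R_d(0,P)\le\ln J$, so $s\le(2\ln J)/D$. The channel $T$ minimizes
$I(X;Y)+s\bE\{d(X,Y)\}$ over all channels. Any channel $T'$ has mutual information
at most $\sum_xP(x)\KL(T'(\cdot|x)\|Q)$, with equality for $T'=T$. Therefore $T$
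also minimizes $\sum_xP(x)\KL(T'(\cdot|x)\|Q)+s\bE\{d(X,Y)\}$, which gives
\[
T(y|x)=\frac{Q(y)e^{-sd(x,y)}}{\sum_{y'}Q(y')e^{-sd(x,y')}}
\qquad\mbox{whenever }P(x)>0 .
\]
Let $\bY\sim T^n(\cdot|\bx)$ and $\xi=d(\bx,\bY)-\bE\{d(\bx,\bY)\}$. The
log-likelihood ratio of $T^n(\cdot|\bx)$ to $Q^n$ is a constant minus $s\xi$, and
its mean is $nR_d(D',P)$. Thus
\begin{equation}
\label{llr}
\ln\frac{T^n(\bY|\bx)}{Q^n(\bY)}=nR_d(D',P)-s\xi .
\end{equation}

We claim that $\Pr\{|\xi|\le a\}\ge n^{-1/2}$. Let $\kappa^2\le n\dmax^2$ be the
variance of $\xi$. If $\kappa\le a/2$, Chebyshev's inequality bounds the
probability from below by $3/4$. Suppose that $\kappa>a/2$. The Berry--Esseen
theorem for independent summands holds with a constant less than one
\cite{Shevtsova10}, so the distribution function of $\xi/\kappa$ is within
$\dmax/\kappa$ of the standard normal one. The normal density exceeds $1/20$ on
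$[-2,2]$, and hence
\[
\Pr\{|\xi|\le a\}\ge\frac a{10\kappa}-\frac{2\dmax}\kappa=\frac{\dmax}\kappa\ge n^{-1/2}.
\]

On the event $|\xi|\le a$ we have $d^+(\bx,\bY)\le nD'+a+\dmax=nD$. By
(\ref{llr}),
\[
Q^n\{\by:\ d^+(\bx,\by)\le nD\}\ge n^{-1/2}\exp\{-nR_d(D',P)-sa\}.
\]
By (\ref{cont}), $nR_d(D',P)\le nR_d(D,P)+C$. Since $W\ge Q^n/Z_n$, the lemma
follows. \hfill$\Box$

\section{The Number of Short Codewords Near a Random Source Vector}
\label{count}

Fix integers $k$ and $l\in\{k,k+1\}$ with $2\le k\le K$ and $l\le J$, and assume
that $D<(1-1/k)\dmax$. In this section, source letters range over $\{1,\ldots,k\}$
and reproduction letters over $\{1,\ldots,l\}$. Define a backward channel and an
associated distortion matrix by
\[
V_\alpha(x|y)=
\begin{cases}
(1-\alpha)/k+\alpha\calI\{x=y\}, & y\le k,\\
1/k, & y=k+1,
\end{cases}
\qquad
g(x,y)=\ln\frac{V_\alpha(1|1)}{V_\alpha(x|y)} .
\]
Thus $g$ is a scaled Hamming distortion, with an erasure letter added if $l=k+1$.

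For $\theta=(Q,\alpha)$, let $\pi(x,y)=Q(y)V_\alpha(x|y)$. Write $I_\theta$ for the
mutual information of $\pi$, and $\bar g$ for the mean of $g$ under $\pi$. As
$\alpha\to0$, we have $\max g\sim k\alpha$ and $\bar g\sim(k-1)\alpha$, uniformly
in $Q$. We can therefore fix a small $\alpha_0>0$ such that, on the compact set
\[
\Theta=\left\{(Q,\alpha):\ \min_yQ(y)\ge\frac1{2l},\ \ \alpha_0\le\alpha\le2\alpha_0\right\},
\]
we have
\begin{equation}
\label{margin}
0\le g\le\frac14\qquad\mbox{and}\qquad\frac{D\max g}{\bar g}<\dmax .
\end{equation}
On $\Theta$, the entries of $\pi$, the entries $g(x,y)$ with $x\ne y$, and
$I_\theta$ are all bounded away from zero. Since $V_\alpha$ is affine in $\alpha$,
$I_\theta$ is convex in $\alpha$. It vanishes at $\alpha=0$, and so
\begin{equation}
\label{slope}
\frac{\partial I_\theta}{\partial\alpha}\ge\frac{I_\theta}\alpha\ge c\qquad\mbox{on }\Theta .
\end{equation}

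For each $\theta$, choose (measurably) a type $P_\theta$ of length $n$ with
$\|P_\theta-\pi_X\|\le k/n$. Draw $\theta$ uniformly from $\Theta$, and then draw
$\bX$ uniformly from the type class of $P_\theta$. Given a code $\calC$ over
$\{1,\ldots,l\}$ and a real number $\beta$, call the members of
\[
\calC_\theta=\{\by\in\calC:\ L(\by)\le nI_\theta+\beta\}
\]
the {\em short} codewords. The {\em excess} of $\by$ is
\[
w(\by)=\sum_{i=1}^ng(X_i,y_i)-n\bar g\ \in\ [-n/4,n/4].
\]
Call $\by$ {\em atypical} if $w(\by)\le n^{3/5}$ and the joint type $\tau$ of
$(\bX,\by)$ satisfies $\|\tau-\pi\|>n^{-1/10}$.

\begin{lemma}
\label{lem2}
Let $\nu=e^\beta n^{-l/2-1}$ and $\delta=1/\ln n$. The following bounds hold, with
constants that do not depend on $\calC$ or $\beta$.
\begin{enumerate}
\item[(a)] For $|u|\le\sqrt n$, the expected number of short codewords with
$w(\by)\le u$ is at most $C\nu e^u$.
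\item[(b)] The expected sum of $e^{-(1+\delta)(w(\by)+\ln n)}$, over the short
codewords with $-\ln n<w(\by)\le n^{3/5}$, is at most $C\nu(\ln n)/n$.
\item[(c)] The expected number of atypical short codewords is at most
$C\nu\exp\{-\gamma n^{4/5}\}$.
\end{enumerate}
\end{lemma}

\noindent
{\em Discussion.}
The averaging over $\theta$ is in the spirit of Rissanen's converse
\cite{Rissanen84}. The factor $n^{-l/2-1}$ has three parts. A factor $n^{-1/2}$ is
the chance that the distortion falls in a given unit interval. A factor
$n^{-(l-1)/2}$ is the chance that $Q$ matches the type of the codeword. A factor
$n^{-1}$ is the chance that $nI_\theta+\beta$ matches its length.

\medskip\noindent
{\em Proof of Lemma \ref{lem2}.}
Fix $\theta$ and $\by$, and write $V=V_\alpha$. Let $\tau$ be a joint type with
$\tau_X=P_\theta$ and $\tau_Y=\hat P_{\by}$, and put $\Delta=\tau-\pi$. The excess
that corresponds to $\tau$ is $w=n\langle\Delta,g\rangle$. For a vector $q$, let
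$qV$ denote the array $q(y)V(x|y)$.

We first show that the linear map
\[
\Delta\mapsto\left(\Delta-\Delta_YV,\ \Delta_X,\ \langle\Delta,g\rangle\right),
\]
defined on all real $k\times l$ arrays, is injective. An element of its kernel has
the form $qV$. The condition $\Delta_X=0$ gives $\sum_yq(y)=0$, and then
$\langle\Delta,g\rangle=0$ reads $\sum_yq(y)H(V(\cdot|y))=0$. These entropies have
a common value, less than $\ln k$, for $y\le k$, while the entropy for $y=k+1$ is
$\ln k$. So $q(k+1)=0$ if that letter is present. Now $0=\Delta_X(x)=\alpha q(x)$
for all $x\le k$, and $q=0$.

By compactness, the inverse of this map is bounded uniformly in $\alpha$. Since
$\Delta-\Delta_YV=\tau-\tau_YV$, we get
$\|\Delta\|\le C(\|\tau-\tau_YV\|+1/n+|w|/n)$. Together with Pinsker's inequality,
this yields a constant $\gamma>0$ such that
\begin{equation}
\label{quad}
3\gamma n\|\Delta\|^2\le n\KL(\tau\|\tau_YV)+\frac{w^2}n+1 .
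\end{equation}

Let $p(\tau)$ be the probability, under $V^n(\cdot|\by)$, that the joint type is
$\tau$. It is a product of $l$ multinomial probabilities, and it never exceeds
$\exp\{-n\KL(\tau\|\tau_YV)\}$. If $\|\Delta\|\le n^{-1/10}$, then all entries of
$\tau$ are bounded away from zero, and Stirling's formula improves this bound by a
factor $Cn^{-l(k-1)/2}$. If $\|\Delta\|>n^{-1/10}$, then
$e^{-\gamma n\|\Delta\|^2}$ is smaller than that factor. In both cases
(\ref{quad}) gives
\[
p(\tau)\le Cn^{-l(k-1)/2}\exp\{w^2/n-2\gamma n\|\Delta\|^2\}.
\]
Every $\bx$ that has joint type $\tau$ with $\by$ satisfies
$V^n(\bx|\by)=\exp\{-n(H(\pi_X)-I_\theta)-w\}$. By Stirling's formula, the type
class of $P_\theta$ has at least $cn^{-(k-1)/2}e^{nH(\pi_X)}$ members. Therefore
\begin{equation}
\label{local}
\Pr\{(\bX,\by)\mbox{ has joint type }\tau\mid\theta\}
\le Cn^{-(k-1)(l-1)/2}\exp\left\{-nI_\theta+w+\frac{w^2}n-2\gamma n\|\Delta\|^2\right\}.
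\end{equation}

We can now prove (c). By (\ref{kraft}), $|\calC_\theta|\le e^{nI_\theta+\beta}$.
There are polynomially many joint types, and for an atypical one, the right side of
(\ref{local}) is at most $C\exp\{-nI_\theta+2n^{3/5}-2\gamma n^{4/5}\}$.
Multiplying these bounds gives (c).

Next, fix an integer $b$ and sum (\ref{local}) over the types with $b\le w<b+1$.
Given its marginals, $\tau$ is determined by the $(k-1)(l-1)$ integers
$n\tau(x,y)$ with $x,y\ge2$. Raising $n\tau(2,2)$ by one, with the others fixed,
changes $w$ by $-g(1,2)-g(2,1)$. So, given the others, $n\tau(2,2)$ has only $O(1)$
possible values. We also have
\[
2\|\Delta\|^2\ge\|\hat P_{\by}-Q\|^2+\sum_{x,y}\Delta(x,y)^2 .
\]
Each of the other $(k-1)(l-1)-1$ integers thus contributes a Gaussian sum of size
$O(\sqrt n)$, and
\[
\Pr\{b\le w(\by)<b+1\mid\theta\}\le Cn^{-1/2}
\exp\left\{-nI_\theta+b+\frac{b^2}n-\gamma n\|\hat P_{\by}-Q\|^2\right\}.
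\]
Multiply this by $\calI\{\by\in\calC_\theta\}$ and integrate over $\Theta$, first
in $\alpha$ and then in $Q$. By (\ref{slope}),
\[
\int_{\alpha_0}^{2\alpha_0}\calI\{nI_\theta\ge L(\by)-\beta\}\,e^{-nI_\theta}\,\mathrm{d}\alpha
\le\frac Cn\,e^{\beta-L(\by)}
\]
for each $Q$. The Gaussian integral over $Q$ is $O(n^{-(l-1)/2})$. Let $N_b$ be the
number of short codewords with $b\le w(\by)<b+1$. Summing over $\by$ and using
(\ref{kraft}), we obtain
\begin{equation}
\label{Nb}
\bE\{N_b\}\le C\nu\exp\{b+b^2/n\}.
\end{equation}

For (a), only $-n/4-1\le b\le u$ matters. In this range $b+b^2/n\le u+1-(u-b)/2$,
so we may sum (\ref{Nb}) as a geometric series. For (b), the range is
$-\ln n-1\le b\le n^{3/5}$, where $b^2/n\le C+\delta(b+\ln n)/2$. The contribution
of $b$ is then at most $C(\nu/n)e^{-\delta(b+\ln n)/2}$, and these terms add up to
at most $C\nu/(n\delta)$. \hfill$\Box$

\section{Escaping from Many Half-Spaces}
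\label{escape}

\begin{lemma}
\label{lem3}
Let $0<\delta\le1$ and $0<\eta\le\delta/10$. Consider finitely many vectors
$\ba_j\in[-\eta,\eta]^N$ and numbers $t_j\ge0$, and put
\[
S=3+\sum_j\min\left\{1,\ \exp\left(\frac{1+\delta}2\|\ba_j\|_2^2-t_j\right)\right\}.
\]
If $S\ln S<\delta/(8\eta^2)$, then there is $\bs\in\{-1,1\}^N$ such that
$|\sum_i\sigma_i|\le1$ and $\langle\ba_j,\bs\rangle\le t_j+2$ for all $j$.
\end{lemma}

\noindent
{\em Discussion.}
The terms of $S$ are, up to the factor $1+\delta$, the Chernoff bounds for
independent random signs. A union bound would need their sum to be less than one.
The lemma allows it to be almost $\delta/\eta^2$.

Conditions of this kind go back to Spencer \cite{Spencer85} and to Lovett and Meka
\cite{LM15}, but with a constant factor lost in the exponent. We cannot afford such
a loss, since our exponents are of order $\ln n$. The idea of keeping a few
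constraints exactly while retaining Chernoff-type bounds for all the others is that
of Bansal's sub-isotropic rounding \cite{Bansal19}. Potential functions with a
quadratic correction are also familiar in this area; see, e.g., \cite{BLV22}. We
give a direct proof of the form that we need.

\medskip\noindent
{\em Proof of Lemma \ref{lem3}.}
Add the two vectors $\pm(\eta,\ldots,\eta)$ to the family, both with $t_j=0$. Each
has a term equal to $1$, so $S$ is now one plus the sum over the enlarged family.
For $\bz\in[-1,1]^N$, define
\[
f_j(\bz)=\langle\ba_j,\bz\rangle-t_j+\frac{1+\delta}2\sum_{i=1}^Na_{ji}^2(1-z_i^2).
\]
Call $j$ {\em light} if $f_j(0)<0$, and let $M$ be the number of the remaining
indices. Put
\[
\Psi(\bz)=1-\frac{\|\bz\|_2^2}N+\sum_{j\ \mathrm{light}}e^{f_j(\bz)},
\]
so that $M+\Psi(0)=S$. Let $\bz$ minimize $\Psi$ over the polytope
\[
\left\{\bz\in[-1,1]^N:\ \langle\ba_j,\bz\rangle\le t_j\mbox{ for all }j\right\},
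\]
which contains the origin. The slacks $s_j=t_j-\langle\ba_j,\bz\rangle\ge0$ satisfy
$-s_j\le f_j(\bz)$, and hence
\begin{equation}
\label{slack}
\sum_je^{-s_j}\le M+\Psi(\bz)\le S .
\end{equation}
In particular, at most $S$ constraints are tight, that is, have $s_j=0$.

Let $F=\{i:|z_i|<1\}$ and $r=|F|$. We claim that $r\le4S/\delta$. The Hessian of
$\Psi$ at $\bz$, restricted to the coordinates in $F$, has the form $G-B$. Here
$G=\sum_{j\ \mathrm{light}}e^{f_j}\nabla f_j\nabla f_j^T$ is positive semidefinite,
and $B$ is diagonal, with
\[
B_{ii}=\frac2N+(1+\delta)\sum_{j\ \mathrm{light}}e^{f_j}a_{ji}^2>0 .
\]
Since $|\partial f_j/\partial z_i|\le(1+2\eta)|a_{ji}|$, we have
\[
\frac{G_{ii}}{B_{ii}}\le\frac{(1+2\eta)^2}{1+\delta}\le\frac{1+\delta/2}{1+\delta}\le1-\frac\delta4 .
\]
The vectors $\bh$ that are supported on $F$ and orthogonal to all the tight
$\ba_j$ form a space of dimension at least $r-S$. Along any such $\bh$ we may move
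a little in both directions without leaving the polytope, so minimality gives
$\bh^TG\bh\ge\bh^TB\bh$. The positive semidefinite matrix $B^{-1/2}GB^{-1/2}$
therefore has at least $r-S$ eigenvalues that are at least $1$. Its trace is at
most $(1-\delta/4)r$. Hence $r-S\le(1-\delta/4)r$, which proves the claim.

If $r=0$, take $\bs=\bz$. Otherwise, choose independent signs $\sigma_i$ with means
$z_i$, of which only $r$ are random. The claim and the hypothesis give
$2r\eta^2\le8S\eta^2/\delta<1/\ln S$. Since $\ln S>1$, Hoeffding's inequality
yields
\[
\Pr\{\langle\ba_j,\bs\rangle>t_j+1\}\le\exp\left\{-\frac{(s_j+1)^2}{2r\eta^2}\right\}
<\exp\{-(s_j+1)\ln S\}\le\frac{e^{-s_j}}S .
\]
By (\ref{slack}), these probabilities add up to less than one. So, in either case,
some $\bs$ satisfies $\langle\ba_j,\bs\rangle\le t_j+1$ for all $j$.

The two added vectors ensure that $|\sum_i\sigma_i|\le1/\eta$. By reversing at most
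$1/(2\eta)$ signs we reach $|\sum_i\sigma_i|\le1$, and this changes each inner
product by at most $1$. \hfill$\Box$

\section{Main Result}
\label{main}

\begin{theorem}
\label{thm1}
Let $m=\min\{J,K+1\}$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] For every $D>0$, there is a code such that, for all $\bx\in\calX^n$ and
all $d\in\calD$,
\[
L_d(\bx)\le nR_d(D,\hat P_{\bx})+\left(\frac m2+2\right)\ln n+C .
\]
Moreover, $L_d(\bx)\le C$ whenever $R_d(D,\hat P_{\bx})=0$.
\item[(b)] Let $K\ge3$ and $0<D<(1-1/\min\{J,K-1\})\dmax$. For every code, there
are $\bx\in\calX^n$ and $d\in\calD_n$ such that
\[
L_d(\bx)\ge nR_d(D,\hat P_{\bx})+\left(\frac{\min\{J,K\}}2+2\right)\ln n-4\ln\ln n-C .
\]
\item[(c)] For every $K\ge2$ and $0<D<(1-1/\min\{J,K\})\dmax$, we have
$\rho_n\ge(m/2+1)\ln n-C$.
\end{enumerate}
In particular, if $J\le K$ and the assumptions of (b) hold, then
\[
\rho_n=\left(\frac J2+2\right)\ln n+O(\ln\ln n).
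\]
\end{theorem}

\noindent
{\em Discussion.}
Some remarks may help to place the theorem.

\noindent
1. Part (a) should be compared with \cite[Theorem 1]{Merhav22}, where the
coefficient is $J/2+2+\epsilon$ at positive rate and $2+\epsilon$ at zero rate. The
coefficient in (a) stays bounded as $J$ grows with $K$ fixed.

\noindent
2. The main part is (b). It holds already on the grid $\calD_n$, which is the class
treated in \cite{Merhav22}. Its range of $D$ always includes $(0,\dmax/2)$, and it
is the whole non-trivial range when $J<K$. The statement is a worst-case one: the
offending distortion measure may depend on $n$ and on the code. Part (c) is what
counting alone gives, and we record it for the cases that (b) does not cover.

\noindent
3. If the encoder and the decoder share a random codebook, then the coefficient
$J/2+1$ is achievable in expectation for each $\bx$ and $d$
\cite[Section 4]{Merhav22}. Part (b) shows that, for $J\le K$, removing this
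randomness costs a full $\ln n$. More generally, a shared seed with $n^\lambda$
values can lower the coefficient in (b) by at most $\lambda$, because a
deterministic encoder can transmit the best value of the seed.

\medskip\noindent
{\em Proof of part (a).}
We follow the random coding scheme of \cite{Merhav22}, with Lemma \ref{lem1} as the
new input. Let $\calB$ be the family of all balls $\{\by:d^+(\bx,\by)\le nD\}$, so
that $|\calB|\le K^n(n+1)^{JK}$. Draw $\bY_1,\bY_2,\ldots$ independently under $W$.
A given $B\in\calB$ is missed by the first $\lceil\ln(2|\calB|)/W(B)\rceil$ draws
with probability at most $1/(2|\calB|)$. Fix a realization in which this happens
for no $B$. By Lemma \ref{lem1}, for each $\bx$ and $d$ there is an index
\begin{equation}
\label{index}
i\le C\ln(2|\calB|)\,n^{m/2}\exp\{nR_d(D,\hat P_{\bx})\}
\end{equation}
with $d(\bx,\by_i)\le d^+(\bx,\by_i)\le nD$.

All these indices are at most $e^{Cn}$. The Shannon code for the distribution
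proportional to $1/i$ on this range has lengths at most $\ln i+\ln n+C$. Since
$\ln(2|\calB|)\le Cn$, the first assertion follows.

For the second assertion, add the $J$ constant vectors to the code, at the cost of
one flag bit. If $R_d(D,\hat P_{\bx})=0$, then some reproduction letter that is
independent of the source meets the distortion constraint on average. Hence one of
the constant vectors is within distortion $nD$ of $\bx$. \hfill$\Box$

\medskip
Two preliminary observations apply to both (b) and (c). First, we only use
distortion matrices whose columns $l+1,\ldots,J$ are copies of the first column,
and whose unused rows are zero. We may then replace each letter greater than $l$,
in every codeword, by the letter $1$. This gives a code over $\{1,\ldots,l\}$, to
which Lemma \ref{lem2} applies.

Second, let $\pi'$ be a joint distribution whose entries are bounded away from
zero, let $I(\pi')$ be its mutual information, and let $d\in\calD$ have mean $D$
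under $\pi'$. Then
\begin{equation}
\label{rate}
\|P-\pi'_X\|=O(1/n)\quad\Longrightarrow\quad nR_{d^+}(D,P)\le nI(\pi')+C .
\end{equation}
To see this, apply the forward channel of $\pi'$ to the source $P$. The mutual
information is $I(\pi')+O(1/n)$ and the mean of $d^+$ is $D+O(1/n)$. Now use
(\ref{cont}).

\medskip\noindent
{\em Proof of part (c).}
Take $k=\min\{J,K\}$ and $l=m$ in Section \ref{count}, and consider a code with
worst-case redundancy $\rho$. By (\ref{margin}), $d=Dg/\bar g$ belongs to $\calD$.
By (\ref{rate}), applied with $\pi'=\pi$, every $\bx$ of type $P_\theta$ has a
codeword $\by$ with $L(\by)\le nI_\theta+\rho+C$ and $d^+(\bx,\by)\le nD$. The
latter inequality implies $w(\by)\le0$. Lemma \ref{lem2}(a), with $\beta=\rho+C$
and $u=0$, now gives $1\le Ce^\rho n^{-m/2-1}$. \hfill$\Box$

\medskip\noindent
{\em Proof of part (b).}
Take $k=\min\{J,K-1\}$ and $l=\min\{J,K\}\in\{k,k+1\}$ in Section \ref{count}. This
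leaves at least one source letter unused. Suppose that some code satisfies
$L_d(\bx)\le nR_d(D,\hat P_{\bx})+\rho$ for all $\bx\in\calX^n$ and $d\in\calD_n$,
where
\[
\rho=\left(\frac l2+2\right)\ln n-4\ln\ln n-A .
\]
We derive a contradiction when the constant $A$ is large enough.

\smallskip\noindent
{\em Step 1: Splitting a source letter.}
Fix $\theta\in\Theta$, and define
\[
p=\frac{\pi(1,1)}{\pi_X(1)},\qquad v(y)=\calI\{y=1\}-p,\qquad
\omega=\sum_y\pi(1,y)v(y)^2,\qquad \epsilon=\sqrt{\frac{2\ln n}{n\omega}} .
\]
Then $|v|\le1$, $\sum_y\pi(1,y)v(y)=0$, and $\omega\ge c$. Using the spare source
letter, split the letter $1$ into two letters $1^\sigma$, $\sigma=\pm1$, and put
\begin{align*}
\pi'(1^\sigma,y)&=\tfrac12\pi(1,y)\left[1+\epsilon\sigma v(y)\right],\\
g'(1^\sigma,y)&=g(1,y)+\epsilon\sigma\calI\{y\ne1\}
=g(1,y)-\epsilon\sigma v(y)+\epsilon\sigma(1-p).
\end{align*}
On the other source letters, $\pi'$ and $g'$ agree with $\pi$ and $g$. Under
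$\pi'$, each of the two new letters has probability $\pi_X(1)/2$. The mean of $g'$
under $\pi'$ is
\[
\bar g'=\bar g-\epsilon^2\omega=\bar g-\frac{2\ln n}n ,
\]
and the mutual information is
\[
I(\pi')=I_\theta+\sum_y\pi(1,y)\cdot\frac12\sum_{\sigma=\pm1}
[1+\epsilon\sigma v(y)]\ln[1+\epsilon\sigma v(y)]
=I_\theta+\frac{\ln n}n+O(\epsilon^4).
\]
The matrix $g'$ is non-negative and has a zero in every row. By (\ref{margin}) and
the compactness of $\Theta$, the matrix $d=Dg'/\bar g'$ belongs to $\calD$.

Let $\bx$ have type $P_\theta$. Call $\bs=(\sigma_i)_{i:x_i=1}$ {\em balanced} if
its entries are signs with $|\sum_i\sigma_i|\le1$. For a balanced $\bs$, let
$\bx^{\bs}$ be obtained from $\bx$ by replacing each $x_i=1$ with $1^{\sigma_i}$.
The type of $\bx^{\bs}$ is within $O(1/n)$ of $\pi'_X$, so (\ref{rate}) gives
\[
nR_{d^+}(D,\hat P_{\bx^{\bs}})\le nI_\theta+\ln n+C_1,
\]
where $C_1$ does not depend on $A$. Set $\beta=\rho+\ln n+C_1$. By our assumption
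on the code, some $\by\in\calC_\theta$ satisfies $d^+(\bx^{\bs},\by)\le nD$, and
hence $g'(\bx^{\bs},\by)\le n\bar g'$. Writing out this inequality, with $w(\by)$
computed for $\bX=\bx$, we conclude that for every balanced $\bs$ there is a short
codeword $\by$ with
\begin{equation}
\label{cover}
\epsilon\sum_{i:x_i=1}\sigma_iv(y_i)\ge w(\by)+2\ln n-\epsilon .
\end{equation}

\smallskip\noindent
{\em Step 2: Choosing $\theta$ and $\bx$.}
For this value of $\beta$, the parameter of Lemma \ref{lem2} is
\[
\nu=e^{C_1-A}\frac{n^2}{\ln^4n}.
\]
Let $\delta=1/\ln n$ and $\calA=\{\by\in\calC_\theta:\ w(\by)\le n^{3/5}\}$, and
define
\[
U=\sum_{\by\in\calA}\min\left\{1,\ e^{-(1+\delta)(w(\by)+\ln n)}\right\}.
\]
By Lemma \ref{lem2}(a), the expected number of short codewords with
$w(\by)\le3-2\ln n$ is $O(\nu/n^2)$, which tends to zero. By Lemma \ref{lem2}(c),
the expected number of atypical short codewords tends to zero as well. By part (a)
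of that lemma with $u=-\ln n$, together with part (b), we have
$\bE\{U\}\le C\nu(\ln n)/n$. Markov's inequality therefore provides $\theta$ and a
vector $\bx$ of type $P_\theta$ such that:
\begin{enumerate}
\item[(i)] every $\by\in\calA$ has $w(\by)>3-2\ln n$;
\item[(ii)] every $\by\in\calA$ has a joint type with $\bx$ that is within
$n^{-1/10}$ of $\pi$;
\item[(iii)] $U\le Ce^{-A}n/\ln^3n$.
\end{enumerate}

\smallskip\noindent
{\em Step 3: Choosing the signs.}
For $\by\in\calA$, define
\[
\ba_{\by}=(1+\delta)\,\epsilon\,\big(v(y_i)\big)_{i:x_i=1},\qquad
t_{\by}=(1+\delta)\big(w(\by)+2\ln n-3\big).
\]
By (i), $t_{\by}\ge0$. The entries of $\ba_{\by}$ are at most $\eta=2\epsilon$ in
absolute value, and $\eta\le\delta/10$. By (ii), and since $\delta\ln n=1$,
\[
\frac{1+\delta}2\|\ba_{\by}\|_2^2\le\frac{(1+\delta)^3}2\,\epsilon^2n\,(\omega+n^{-1/10})
\le(1+\delta)\ln n+C .
\]
Thus
\[
\frac{1+\delta}2\|\ba_{\by}\|_2^2-t_{\by}\le-(1+\delta)(w(\by)+\ln n)+C .
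\]
By (iii), the quantity $S$ of Lemma \ref{lem3} satisfies
$S\le3+CU\le3+Ce^{-A}n/\ln^3n$. Consequently, if $A$ is a sufficiently large
constant,
\[
S\ln S\le3\ln n+\frac{Ce^{-A}n}{\ln^2n}<\frac{\omega n}{64\ln^2n}=\frac\delta{8\eta^2}.
\]
Lemma \ref{lem3} now provides a balanced $\bs$ with
$\langle\ba_{\by},\bs\rangle\le t_{\by}+2$ for all $\by\in\calA$. Dividing by
$1+\delta$, we get
\[
\epsilon\sum_{i:x_i=1}\sigma_iv(y_i)\le w(\by)+2\ln n-1,\qquad\by\in\calA .
\]
Since $\epsilon<1$, no member of $\calA$ satisfies (\ref{cover}). Any other short
codeword has $w(\by)>n^{3/5}$, while the left side of (\ref{cover}) is at most
$\epsilon n=O(\sqrt{n\ln n})$, so it does not satisfy (\ref{cover}) either. This
contradicts the conclusion of Step 1, and Theorem \ref{thm1} is proved.
\hfill$\Box$

\section{Beyond a Fixed Source Alphabet}
\label{beyond}

The decoder never uses the source alphabet, so one may ask for a single code that
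serves all source alphabets at once. Let $\rho_n^*$ be defined as $\rho_n$, except
that the supremum extends over $K$ as well. Because a vector of length $n$ contains
at most $n$ distinct letters, this formulation includes infinite source alphabets.
It also includes distortion measures that vary from one position to another, since
each position can be given a letter of its own. In this setting the coefficient is
determined with no exceptions.

\begin{theorem}
\label{thm2}
For every $J\ge2$ and every $0<D<(1-1/J)\dmax$, there is a constant $C$, depending
only on $J$, $D$ and $\dmax$, such that for all sufficiently large $n$,
\[
-4\ln\ln n-C\ \le\ \rho_n^*-\left(\frac J2+2\right)\ln n\ \le\ \ln\ln n+C .
\]
\end{theorem}

\noindent
{\em Proof.}
The lower bound is Theorem \ref{thm1}(b) with $K=J+1$. For the upper bound, we may
assume that $K\ge J$, by adding unused letters. Then $m=J$, and neither $W$ nor the
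constants in Lemma \ref{lem1} depend on $K$. A ball $\{\by:d^+(\bx,\by)\le nD\}$ is
determined by the $n$ rows $d^+(x_i,\cdot)$, so there are at most $(n+1)^{Jn}$ such
balls over all alphabets. Repeat the proof of Theorem \ref{thm1}(a) with this
family as $\calB$. The only change is that $\ln(2|\calB|)\le Cn\ln n$ in
(\ref{index}). \hfill$\Box$

\medskip
For a fixed source alphabet, it is natural to conjecture that $\rho_n/\ln n$ tends
to $\frac12\min\{J,K+1\}+2$ for all $J$, $K$ and all non-trivial $D$. Theorem
\ref{thm1} proves this for $J<K$, and for $J=K\ge3$ with $D<(1-1/(K-1))\dmax$. We
have not proved it in the remaining cases. For $J>K\ge3$ and $D$ in the range of
part (b), the coefficient lies between $K/2+2$ and $K/2+5/2$. For $K=2$, and for
the non-trivial levels $D$ outside that range, it lies between $m/2+1$ and $m/2+2$.

The obstacle in all these cases is that our converse spends one source letter on a
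nearly duplicated row. Doing without that letter appears to require a lower bound
of $n^{1-o(1)}$ on the density of coverings when all rows are well separated, as
for binary codes whose covering radius is linear in $n$. We do not know such a
bound. We also do not know whether the $\ln\ln n$ terms can be removed.

\end{document}
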